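\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{rk}[defn]{Remark}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}

\title[Linear stability of K\"ahler-Ricci solitons]{An elementary proof of the linear stability of steady and expanding K\"ahler-Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lavoyer and Thompson showed that complete steady and expanding gradient K\"ahler-Ricci solitons are linearly stable, and gave conditions under which expanders are strictly stable. We give a simpler proof. The Hodge and Dolbeault Laplacians in their argument are replaced by the Riemannian Bochner formula for symmetric 2-tensors and one pointwise Cauchy-Schwarz inequality.
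\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a connected Riemannian manifold and $f$ a smooth function on it. One calls $(M,g,\nabla f)$ a \textit{gradient Ricci soliton} when
\begin{equation}\label{eq; soliton}
\Ric-\nabla^2f+\frac{\varepsilon}{2}g=0
\end{equation}
for a constant $\varepsilon$. The soliton is \textit{steady} for $\varepsilon=0$ and \textit{expanding} for $\varepsilon=1$. It is a \textit{K\"ahler-Ricci soliton} if $g$ is K\"ahler, and then $m$ denotes the complex dimension of $M$.

Put $\Delta_f=\Delta+\nabla_{\nabla f}$, $d\mu_f=e^fd\mu_g$ and $L^2_f=L^2(d\mu_f)$. The \textit{weighted Lichnerowicz operator} $L_f=-\Delta_f-2\Rm\ast$ acts on sections of the bundle $\Sym^2$ of symmetric 2-tensors. Its quadratic form is
\[
Q_f(h)=\int_M\left(|\nabla h|^2-2\langle\Rm\ast h,h\rangle\right)d\mu_f .
\]

\begin{defn}[\cite{Deruelle}]
The soliton is \textit{linearly stable} when $Q_f\geq0$ on $C_c^\infty(\Sym^2)$. It is \textit{strictly stable} when, for some $\lambda>0$, one has $Q_f(h)\geq\lambda\|h\|^2_{L^2_f}$ for all $h\in C_c^\infty(\Sym^2)$.
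\end{defn}

Our aim is a short and direct proof of the two theorems of Lavoyer and Thompson \cite{LT}.

\begin{mtheorem}\label{thm; linear}
If a gradient K\"ahler-Ricci soliton is complete, non-compact, and either steady or expanding, then it is linearly stable.
\end{mtheorem}

The sign of $Q_f$ matters for Ricci flow through singularities. Under further geometric assumptions, Deruelle \cite{Deruelle} showed that strict stability implies dynamical stability. In the other direction, Deruelle, Ozuch and Schulze \cite{DOS} showed that an unstable asymptotically conical expander produces a family of Ricci flows out of the same cone.

The use of a K\"ahler structure to determine this sign goes back to Koiso \cite{Koiso83}. He treated $J$-invariant and $J$-anti-invariant tensors on a K\"ahler-Einstein manifold by two separate Weitzenb\"ock formulae. Dai, Wang and Wei \cite{DWW} unified these formulae, in the unweighted setting, by means of a parallel spin$^c$ spinor, and Hall and Murphy \cite{HM1,HM2} adapted them to compact shrinking solitons. Naff and Ozuch \cite{NO} proved Theorem \ref{thm; linear} in real dimension 4 using self-duality. The argument of \cite{LT} is the only earlier one we know that works in all dimensions. It also gives a spectral gap under the following hypothesis, in which $R$ is the scalar curvature.

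\medskip
\noindent\textbf{Condition $(\mathscr E)$.} The curvature of the expanding soliton is bounded, and one or more of these statements is true:
\begin{enumerate}[(i)]
\item\label{cond; proper} the potential $f$ is a proper function;
\item\label{cond; decay} $R$ tends to $0$ at infinity;
\item\label{cond; nonneg} $R$ is nonnegative.
\end{enumerate}

Let $H^1_f$ be the space of symmetric 2-tensors $h$ such that $h$ and its weak derivative $\nabla h$ lie in $L^2_f$.

\begin{mtheorem}\label{thm; strict}
On a complete, non-compact, expanding gradient K\"ahler-Ricci soliton for which $(\mathscr E)$ holds,
\[
\lambda_1(L_f):=\inf_{h\in H^1_f\setminus\{0\}}\frac{Q_f(h)}{\|h\|^2_{L^2_f}}\;\geq\; c_S:=\min\Big\{1,\frac12\inf_M(R+m)\Big\}\;>\;0 .
\]
Hence the soliton is strictly stable, and $\lambda_1(L_f)\geq1$ if $R\geq0$ and $m\geq2$.
\end{mtheorem}

\subsection{Outline of the paper}
In \cite{LT}, invariant tensors are identified with $(1,1)$-forms and $L_f$ is compared with a weighted Hodge Laplacian. Anti-invariant tensors are identified with $T^{1,0}M$-valued $(0,1)$-forms and $L_f$ is compared with a Dolbeault Laplacian. Each comparison needs its own Weitzenb\"ock formula and its own translation of the curvature term. We use neither comparison, and work with real symmetric tensors throughout.

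The idea is as follows. On any Riemannian manifold, integration by parts bounds $\langle\Rm\ast h,h\rangle$ by $B(h)=\nabla_ih_{jk}\nabla_jh_{ik}$ and a Ricci term (Section \ref{sec; prelim}). The obvious estimate $B(h)\leq|\nabla h|^2$ then controls one copy of the curvature term, but $Q_f$ contains two. In Section \ref{sec; tensors} we observe that on a K\"ahler manifold the obvious estimate improves to
\[
2B(h)+E(h)\leq|\nabla h|^2
\]
for both types of tensor. The error $E(h)$ vanishes in the invariant case. In the anti-invariant case its unweighted integral cancels the Ricci term. Section \ref{sec; stability} deduces the theorems, treating steady and expanding solitons together.

We keep from \cite{LT} the splitting into types, the substitution $h\mapsto e^{f/2}h$ on the anti-invariant part, and the perturbed minimum argument for case \eqref{cond; proper} of $(\mathscr E)$. These steps are proved below. The only results on solitons that we quote are the standard facts in Lemma \ref{lem; solitons}.

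\subsection{AI disclosure} This paper was written by an AI system.

\section{Preliminaries}\label{sec; prelim}

\subsection{Notation and conventions}
Symmetric 2-tensors are regarded as self-adjoint endomorphisms of $TM$. Juxtaposition means composition, and $\langle A,A'\rangle=\tr(A^*A')$. We compute in an orthonormal frame $(e_i)$ that is parallel at the point in question, write $\nabla_i=\nabla_{e_i}$, and sum over repeated indices. With $\Rm(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$, we set
\[
\Ric U=\Rm(U,e_i)e_i,\qquad(\Rm\ast h)U=\Rm(U,e_i)he_i .
\]
The Ricci identity reads $\nabla^2_{U,V}h-\nabla^2_{V,U}h=[\Rm(U,V),h]$.

For an arbitrary smooth function $\phi$ we define $d\mu_\phi$ and $Q_\phi$ as in the introduction, and put
\[
\Ric_\phi=\Ric-\nabla^2\phi,\qquad\Div_\phi h=(\nabla_jh)e_j+h\nabla\phi .
\]

\subsection{Steady and expanding gradient Ricci solitons}

\begin{lemma}\label{lem; solitons}
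A steady or expanding gradient Ricci soliton of real dimension $2m$ satisfies
\[
\Delta f=R+m\varepsilon,\qquad R+|\nabla f|^2-\varepsilon f=\mathrm{const},\qquad\Delta_fR=-\varepsilon R-2|\Ric|^2 .
\]
If it is complete, then $R+m\varepsilon\geq0$.
\end{lemma}

The identities are in \cite[Chapter 4]{CLN}. The inequality is in \cite{Chen,Zhang} for $\varepsilon=0$ and in \cite[Theorem 3]{PRS} for $\varepsilon=1$.

\subsection{The Riemannian Bochner formula}
For a symmetric 2-tensor $h$, let
\[
B(h)=\langle(\nabla_ih)e_j,(\nabla_jh)e_i\rangle .
\]
The next lemma is Koiso's classical formula \cite{Koiso78}, \cite[Chapter 12]{Besse}, with a weight inserted.

\begin{lemma}\label{lem; bochner}
On any Riemannian manifold, for $\phi\in C^\infty(M)$ and $h\in C_c^\infty(\Sym^2)$,
\[
\int_M\langle\Rm\ast h,h\rangle\,d\mu_\phi=\int_M\left(B(h)-|\Div_\phi h|^2+\langle h\Ric_\phi,h\rangle\right)d\mu_\phi .
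\]
\end{lemma}

\begin{proof}
Write $\phi_j$ and $\phi_{ij}$ for the components of $\nabla\phi$ and $\nabla^2\phi$. Integration by parts gives
\begin{align*}
\int_MB(h)\,d\mu_\phi&=-\int_M\langle(\nabla_j\nabla_ih+\phi_j\nabla_ih)e_j,he_i\rangle\,d\mu_\phi,\\
\int_M|\Div_\phi h|^2\,d\mu_\phi&=-\int_M\langle(\nabla_i\nabla_jh+\phi_j\nabla_ih+\phi_{ij}h)e_j,he_i\rangle\,d\mu_\phi .
\end{align*}
Subtract, and note that by the Ricci identity
\[
(\nabla_i\nabla_jh-\nabla_j\nabla_ih+\phi_{ij}h)e_j=\big([\Rm(e_i,e_j),h]+\phi_{ij}h\big)e_j=(\Rm\ast h-h\Ric_\phi)e_i .\qedhere
\]
\end{proof}

\section{Symmetric 2-tensors on K\"ahler manifolds}\label{sec; tensors}

In this section $(M,g,J)$ is any K\"ahler manifold. Since $(Je_i)$ is again an orthonormal frame, we may replace $e_i$ by $Je_i$ in any pair of repeated indices.

The map $h\mapsto-JhJ$ is a parallel isometric involution of $\Sym^2$. It commutes with $\Rm\ast$, because $\Rm(U,V)=\Rm(JU,JV)$ commutes with $J$. Its eigenbundles give an orthogonal splitting $h=h_I+h_A$, where $h_IJ=Jh_I$ and $h_AJ=-Jh_A$, and
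\begin{equation}\label{eq; splitting}
Q_\phi(h)=Q_\phi(h_I)+Q_\phi(h_A).
\end{equation}
Both summands are estimated by the following inequality, in which
\[
E(h)=\langle\nabla_ih,(\nabla_{Je_i}h)J\rangle .
\]

\begin{lemma}\label{lem; pointwise}
If $hJ=Jh$ or $hJ=-Jh$, then $2B(h)+E(h)\leq|\nabla h|^2$ at every point.
\end{lemma}

\begin{proof}
Put $S_{ij}=(\nabla_{e_i}h)e_j$ and $T_{ij}=(\nabla_{Je_i}h)Je_j$. Since $T$ is $S$ computed in the frame $(Je_i)$,
\[
\langle S_{ij},S_{ij}\rangle=\langle T_{ij},T_{ij}\rangle=|\nabla h|^2,\qquad\langle S_{ij},S_{ji}\rangle=\langle T_{ij},T_{ji}\rangle=B(h).
\]
By definition $\langle S_{ij},T_{ij}\rangle=E(h)$. Replacing $e_i$ by $Je_i$, and then using $(\nabla h)J=\pm J\nabla h$, we get
\[
\langle T_{ij},S_{ji}\rangle=-\langle(\nabla_ih)Je_j,(\nabla_jh)Je_i\rangle=-B(h).
\]
The Cauchy-Schwarz inequality for $P=S-T$ now reads
\[
4B(h)=\langle P_{ij},P_{ji}\rangle\leq\langle P_{ij},P_{ij}\rangle=2|\nabla h|^2-2E(h).\qedhere
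\]
\end{proof}

Lemmas \ref{lem; bochner} and \ref{lem; pointwise} together show that, for every $\phi$ and every $h\in C_c^\infty(\Sym^2)$ with $hJ=\pm Jh$,
\begin{equation}\label{eq; key}
Q_\phi(h)\geq\int_M\left(E(h)-2\langle h\Ric_\phi,h\rangle\right)d\mu_\phi .
\end{equation}

\begin{rk}
In complex language, $P_{ij}-P_{ji}$ encodes $\bar\partial$ of the $(0,1)$-part of the $TM$-valued 1-form $h$. So \eqref{eq; key} is a real relative of the basic estimate of Morrey, Kohn and H\"ormander \cite{Hormander}, and for $\phi=0$ of the spinorial formula in \cite{DWW}. We do not use this interpretation.
\end{rk}

\subsection{The $J$-invariant subspace}

\begin{prop}\label{prop; invariant}
If $h\in C_c^\infty(\Sym^2)$ and $hJ=Jh$, then $Q_\phi(h)\geq-2\int_M\langle h\Ric_\phi,h\rangle\,d\mu_\phi$ for every $\phi$.
\end{prop}

\begin{proof}
Here $\nabla_ih$ is self-adjoint and $(\nabla_{Je_i}h)J$ is skew-adjoint, so $E(h)=0$ in \eqref{eq; key}.
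\end{proof}

\subsection{The $J$-anti-invariant subspace}

\begin{prop}\label{prop; anti}
If $h\in C_c^\infty(\Sym^2)$ and $hJ=-Jh$, then $Q_0(h)\geq0$.
\end{prop}

\begin{proof}
The first Bianchi identity gives the usual expression for the Ricci form:
\[
\Rm(e_i,Je_i)U=\Rm(U,Je_i)e_i-\Rm(U,e_i)Je_i=-2J\Ric U .
\]
Replacing $e_i$ by $Je_i$ shows that $\nabla^2_{e_i,Je_i}h=-\nabla^2_{Je_i,e_i}h$. By the Ricci identity, therefore, $\nabla^2_{e_i,Je_i}h=-[J\Ric,h]$. We integrate by parts, and use $J\Ric=\Ric J$ and $JhJ=h$:
\[
\int_ME(h)\,d\mu_g=\int_M\langle h,[J\Ric,h]J\rangle\,d\mu_g=\int_M\langle h,\Ric h+h\Ric\rangle\,d\mu_g=2\int_M\langle h\Ric,h\rangle\,d\mu_g .
\]
Thus the right-hand side of \eqref{eq; key} vanishes for $\phi=0$.
\end{proof}

\section{Linear stability}\label{sec; stability}

\subsection{The steady and expanding cases}

\begin{proof}[Proof of Theorem \ref{thm; linear}]
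Let $h\in C_c^\infty(\Sym^2)$. Equation \eqref{eq; soliton} says that $\Ric_f=-\frac\varepsilon2g$, so Proposition \ref{prop; invariant} gives $Q_f(h_I)\geq\varepsilon\|h_I\|^2_{L^2_f}$.

For $h_A$ we absorb the weight into the tensor, as in \cite{Deruelle,LT}. With $w=e^{f/2}$,
\[
w^2|\nabla h_A|^2=|\nabla(wh_A)|^2-\langle\nabla w,\nabla(w|h_A|^2)\rangle,\qquad\Delta w=\left(\tfrac12\Delta f+\tfrac14|\nabla f|^2\right)w .
\]
Integrating the first identity gives
\[
Q_f(h_A)=Q_0(wh_A)+\int_Mw\,\Delta w\,|h_A|^2\,d\mu_g ,
\]
and $Q_0(wh_A)\geq0$ by Proposition \ref{prop; anti}. From \eqref{eq; splitting} and $\Delta f=R+m\varepsilon$ we conclude that
\begin{equation}\label{eq; final}
Q_f(h)\geq\int_M\left(\varepsilon|h_I|^2+\Big(\frac{R+m\varepsilon}{2}+\frac{|\nabla f|^2}{4}\Big)|h_A|^2\right)d\mu_f .
\end{equation}
The integrand is nonnegative by Lemma \ref{lem; solitons}.
\end{proof}

\subsection{Strict stability of expanders}

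\begin{proof}[Proof of Theorem \ref{thm; strict}]
For $\varepsilon=1$, inequality \eqref{eq; final} gives $Q_f(h)\geq c_S\|h\|^2_{L^2_f}$ on $C_c^\infty(\Sym^2)$. This space is dense in $H^1_f$: completeness provides compactly supported cutoffs that exhaust $M$ and whose gradients tend uniformly to zero, and one then mollifies. Since the curvature is bounded, $Q_f$ is continuous on $H^1_f$. Hence $\lambda_1(L_f)\geq c_S$.

It remains to show that $u=R+m\geq0$ has positive infimum. In case \eqref{cond; nonneg} we have $u\geq m$, which also gives $c_S=1$ for $m\geq2$. For the other two cases, set $F=u+|\nabla f|^2$. By Lemma \ref{lem; solitons}, $F-f$ is constant and $u=\Delta f$. Substituting $\Ric=\nabla^2f-\frac12g$ in the equation for $\Delta_fR$, we find
\begin{equation}\label{eq; u}
\Delta_fF=F,\qquad\nabla u=\nabla f-2(\nabla^2f)\nabla f,\qquad\Delta_fu=u-2|\nabla^2f|^2 .
\end{equation}
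By the strong maximum principle, either $u>0$ everywhere or $u\equiv0$. If $u\equiv0$, then $R\equiv-m$ and $\nabla^2f=0$, so $F=|\nabla f|^2$ is constant, and so is $f$. As $M$ is non-compact, this contradicts both \eqref{cond; proper} and \eqref{cond; decay}. Thus $u>0$. In case \eqref{cond; decay}, $u\to m$ at infinity, and therefore $\inf_Mu>0$.

In case \eqref{cond; proper}, $F\geq u>0$ is proper, so $\min_MF>0$. Following \cite{LT}, fix $\delta>0$ and let $p$ be a minimum point of the proper positive function $v=u+\delta F$. By \eqref{eq; u}, the conditions $\nabla v=0$ and $\Delta_fv\geq0$ at $p$ become
\[
(\nabla^2f)\nabla f=\tfrac{1+\delta}{2}\nabla f,\qquad v\geq2|\nabla^2f|^2 .
\]
If $\nabla f(p)\neq0$, then $\nabla^2f$ has an eigenvalue larger than $\frac12$ at $p$, and so $v(p)\geq\frac12$. If $\nabla f(p)=0$, then $v(p)\geq u(p)=F(p)$. In either case $u+\delta F\geq\min\{\frac12,\min_MF\}$ on all of $M$. Letting $\delta\to0$ gives $u\geq\min\{\frac12,\min_MF\}>0$.
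\end{proof}

\begin{thebibliography}{DWW07}

\bibitem[Bes87]{Besse}
A.~L. Besse, \textit{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem[Che09]{Chen}
B.-L. Chen, Strong uniqueness of the Ricci flow, \textit{J. Differential Geom.} 82 (2009), 363--382.

\bibitem[CLN06]{CLN}
B.~Chow, P.~Lu and L.~Ni, \textit{Hamilton's Ricci flow}, Graduate Studies in Mathematics 77, Amer. Math. Soc., 2006.

\bibitem[DWW07]{DWW}
X.~Dai, X.~Wang and G.~Wei, On the variational stability of K\"ahler-Einstein metrics, \textit{Comm. Anal. Geom.} 15 (2007), 669--693.

\bibitem[Der15]{Deruelle}
A.~Deruelle, Stability of non compact steady and expanding gradient Ricci solitons, \textit{Calc. Var. Partial Differential Equations} 54 (2015), 2367--2405.

\bibitem[DOS26]{DOS}
A.~Deruelle, T.~Ozuch and F.~Schulze, Non self-similar solutions to the Ricci flow coming out of metric cones, arXiv:2611.16976 (2026).

\bibitem[HM11]{HM1}
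S.~J. Hall and T.~Murphy, On the linear stability of K\"ahler-Ricci solitons, \textit{Proc. Amer. Math. Soc.} 139 (2011), 3327--3337.

\bibitem[HM13]{HM2}
S.~J. Hall and T.~Murphy, Variation of complex structures and the stability of K\"ahler-Ricci solitons, \textit{Pacific J. Math.} 265 (2013), 441--454.

\bibitem[H\"or65]{Hormander}
L.~H\"ormander, $L^2$ estimates and existence theorems for the $\bar\partial$ operator, \textit{Acta Math.} 113 (1965), 89--152.

\bibitem[Koi78]{Koiso78}
N.~Koiso, Non-deformability of Einstein metrics, \textit{Osaka J. Math.} 15 (1978), 419--433.

\bibitem[Koi83]{Koiso83}
N.~Koiso, Einstein metrics and complex structures, \textit{Invent. Math.} 73 (1983), 71--106.

\bibitem[LT26]{LT}
L.~Lavoyer and A.~Thompson, Linear stability of steady and expanding K\"ahler-Ricci solitons, arXiv:2609.21472 (2026).

\bibitem[NO25]{NO}
K.~Naff and T.~Ozuch, Linear stability and instability of K\"ahler Ricci solitons, arXiv:2511.15885 (2025).

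\bibitem[PRS11]{PRS}
S.~Pigola, M.~Rimoldi and A.~G. Setti, Remarks on non-compact gradient Ricci solitons, \textit{Math. Z.} 268 (2011), 777--790.

\bibitem[Zha09]{Zhang}
Z.-H. Zhang, On the completeness of gradient Ricci solitons, \textit{Proc. Amer. Math. Soc.} 137 (2009), 2755--2759.

\end{thebibliography}

\end{document}
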